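\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}[1][Proof]{\par\noindent\hspace{2em}{\it #1: }}{\hfill$\blacksquare$\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\ent}{\mathsf{h}}

\begin{document}
\title{Retrospective Over-the-Air Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A receiver can obtain the sum of $K$ distributed sources in one use of a fading multiple access channel if every transmitter inverts its current channel coefficient. We determine what is possible when the coefficients become known only after they have changed. With such delayed channel state information at the transmitters, the sum can be computed with exactly $1/L_K$ degrees of freedom (DoF), where $L_K=1+\frac12+\cdots+\frac1K$. Decoding the sources separately gives only $1/K$. The scheme is a recursive form of retrospective interference alignment, in which one channel use removes a different transmitter from each of $K$ sums. The outer bound holds for all codes, linear or not, even with output feedback. We also solve the setting where the transmitters additionally have a current channel estimate whose error variance decays as $\mathrm{SNR}^{-\alpha}$. There the DoF are exactly $\alpha+(1-\alpha)/L_K$.
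\end{abstract}

\section{Introduction}
Over-the-air computation uses the superposition of wireless signals to deliver a function of distributed data without delivering the data \cite{NG07,NG11}. It has been studied widely for sensor networks and federated learning \cite{Survey}. Its benefit depends on channel state information at the transmitters (CSIT). With perfect CSIT the transmitters equalize their channels, and a sum of $K$ terms costs one channel use instead of $K$. The recent DoF study \cite{DSJ} treats two transmitters and two receivers with known channels. Schemes that avoid CSIT \cite{GS,Amiri} rely on averaging, for example over many receive antennas. With fixed resources, their error does not vanish as the signal-to-noise ratio grows.

In a rapidly varying channel, feedback is accurate but late. For message transmission the value of such feedback is well established. Maddah-Ali and Tse \cite{MAT} show that a $K$ antenna transmitter serving $K$ users has $K/L_K$ DoF with delayed CSIT, where
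\[
L_K=1+\tfrac12+\cdots+\tfrac1K=\ln K+O(1).
\]
Maleki, Jafar and Shamai \cite{MJS} show that distributed transmitters benefit too, through retrospective interference alignment. Later work improves the gains for X and interference channels \cite{GMK,AGK,KC,CSG} and proves an outer bound for linear schemes on the X channel \cite{LAS}. The broadcast channel is also understood when an imperfect current estimate is available \cite{YKGY,GJ,KGZE}.

None of these works considers computation. For the sum of $K$ sources under delayed CSIT, we know of no published scheme that beats the $1/K$ DoF of separate decoding, and of no outer bound below $1$. We close this gap for every $K$. Outdated CSIT turns out to reduce the cost of a sum from $K$ channel uses to $L_K$, and no further.

\subsubsection*{Feedback and Computation Models}
There are $K$ transmitters and one receiver, each with one antenna. At time $t=1,\dots,T$,
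\begin{equation}
Y(t)=\sum_{k=1}^K H_k(t)X_k(t)+Z(t)=H(t)\cdot X(t)+Z(t).
\end{equation}
The noise is i.i.d.\ $\mathcal{CN}(0,1)$, and $\frac1T\sum_t\E|X_k(t)|^2\le P$. The coefficients $H_k(t)$ are i.i.d.\ over $k$ and $t$, with finite variance and a density bounded by a constant $f$. Rayleigh fading is an example. The receiver knows all coefficients. Transmitter $k$ holds a source $S_k$, and the sources, channel and noise are independent. We consider three kinds of feedback, the first two named as in \cite{MJS}.
\begin{enumerate}
\item {\bf Delayed CSIT:} $X_k(t)$ is a function of $S_k$ and $H^{t-1}=(H(1),\dots,H(t-1))$.
\item {\bf Delayed Shannon Feedback:} $X_k(t)$ may also depend on the past outputs $Y^{t-1}$.
\item {\bf Mixed CSIT:} The transmitters have delayed CSIT and a noisy estimate of $H(t)$. This model is specified in Section \ref{sec:mixed}.
\end{enumerate}
The receiver wants $S_1+\cdots+S_K$, in one of two senses. Logarithms are natural unless a base is shown.
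\begin{itemize}
\item {\bf Analog sums.} Each $S_k$ consists of $n$ i.i.d.\ $\mathcal{CN}(0,1)$ samples. We say $d$ DoF are achievable if there are codes, indexed by $P$, with $\liminf_{P\to\infty}n/T\ge d$ and mean squared error at most $P^{-1+o(1)}$ per sample.
\item {\bf Digital sums.} Each $S_k$ is uniform on $\mathbb{F}_p^n$, where the prime $p$ is chosen with the code, as in \cite{NG11}. Let $C(P)$ be the supremum of the rates $(n\ln p)/T$ achievable with vanishing error probability as $T\to\infty$. The DoF are $\lim_{P\to\infty} C(P)/\ln P$. Our bounds show that this limit exists.
\end{itemize}
We first explain how computation relates to the known delayed CSIT schemes.

\section{Similarities between Retrospective Alignment and Computation with Delayed CSIT}
\subsection{The X Channel}
The scheme of \cite{MJS} has three steps.
\begin{itemize}
\item The transmitters send combinations of their symbols with no regard to the channel.
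\item Once that channel is known, each transmitter forms \emph{layer-2 variables} $u_1-\gamma u_2$ from its own symbols, and these are delivered to the receivers.
\item The receivers substitute the layer-2 variables into their stored equations. The constants $\gamma$ are chosen so that the remaining undesired symbols of different transmitters line up.
\end{itemize}
No transmitter can reproduce what a receiver has heard. The method works because a transmitter does not need to.

\subsection{The Sum of Two Sources}
The same steps compute two sums in three channel uses. Transmitter 1 holds $a_1,a_2$ and Transmitter 2 holds $b_1,b_2$. Ignore noise.
\begin{itemize}
\item They send $a_1$ and $b_2$, which belong to different sums. The receiver stores $Y=H_1a_1+H_2b_2$.
\item They then take turns sending the layer-2 variables $a_2-\frac{H_1}{H_2}a_1$ and $b_1-\frac{H_2}{H_1}b_2$.
\item The receiver forms
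\[
\frac{Y}{H_1}+\Big(b_1-\frac{H_2}{H_1}b_2\Big)=a_1+b_1,\qquad
\frac{Y}{H_2}+\Big(a_2-\frac{H_1}{H_2}a_1\Big)=a_2+b_2 .
\]
\end{itemize}
The four symbols span two desired and two undesired dimensions. Three equations suffice because the two undesired dimensions have been aligned into one.

\section{Differences between Broadcasting and Computing with Delayed CSIT}
The number $L_K$ also governs the broadcast channel of \cite{MAT}, and our scheme shares the layered form of that work. However, neither half of its proof carries over.
\begin{itemize}
\item {\bf The correction is itself a distributed sum.} Suppose the receiver wants $\sum_ku_k$ and has heard $\sum_kH_ku_k$. A single transmitter holding all the $u_k$ could send the difference. Here the difference is again a sum across transmitters. Rescaling by $1/H_1$ removes Transmitter 1 from it, but removing one transmitter per channel use costs $K$ uses in all. We will make each channel use serve many sums at once.
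\item {\bf Cooperative outer bounds give nothing.} The converse of \cite{MAT} compares receivers that decode different messages. We have one receiver, and cooperating transmitters would achieve $1$ DoF. The bound must therefore use the separation of the transmitters. For linear codes, \cite{LAS} does this by observing that a channel use fails to increase a receiver's rank only if that receiver already knows each transmitter's symbol individually. We will prove an entropic counterpart that holds for all codes.
\end{itemize}

\section{The Multiple Access Channel with $K$ Transmitters}
\begin{theorem}\label{thm:ach}
With delayed CSIT, $1/L_K$ DoF are achievable for both analog and digital sums.
\end{theorem}
\begin{proof}
For a set $\cA$ of transmitters, an \emph{$\cA$-sum} is a sum with one term held by each member of $\cA$. We first ignore noise and power, and show by induction on $a=|\cA|$ that any $a!$ $\cA$-sums can be delivered in $a!\,L_a$ channel uses.

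\subsubsection*{First Channel Use}
Relabel so that $\cA=\{1,\dots,a\}$, and take $a$ of the sums,
\[
\sigma^{[i]}=\sum_{k\in\cA}u_k^{[i]},\qquad i=1,\dots,a .
\]
Each transmitter $k\in\cA$ sends its term of the $k^{th}$ sum, and the others are silent. The receiver stores
\[
Y=\sum_{k\in\cA}H_k\,u_k^{[k]} .
\]

\subsubsection*{Retrospective Alignment}
After learning these coefficients, Transmitter $k$ forms the layer-2 variables
\begin{equation}\label{eq:layer2}
s_k^{[i]}=u_k^{[i]}-\frac{H_k}{H_i}\,u_k^{[k]},\qquad i=1,\dots,a .
\end{equation}
They involve only its own symbols. Since $s_i^{[i]}=0$, summing over $k$ gives
\begin{equation}\label{eq:step}
\sigma^{[i]}=\frac{Y}{H_i}+\sum_{k\in\cA\setminus\{i\}}s_k^{[i]} .
\end{equation}
Thus a single channel use has reduced the $i^{th}$ sum to an $(\cA\setminus\{i\})$-sum, for every $i$ simultaneously. If $a=1$, the remaining sum is empty and we are done.

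\subsubsection*{Remaining Channel Uses}
Split the $a!$ sums into $(a-1)!$ groups of $a$, and spend one channel use on each group. For each $i$ this leaves $(a-1)!$ sums over $\cA\setminus\{i\}$, which are delivered by induction. With $L_0=0$, the number of channel uses is
\[
(a-1)!+a\,(a-1)!\,L_{a-1}=a!\,L_a .
\]
Taking $a=K$ gives a \emph{block} that delivers $K!$ sums in $K!\,L_K$ channel uses.

\subsubsection*{Noise and Power}
Fix a small $\delta>0$. Call a channel use \emph{usable} if $\delta\le|H_k|\le1/\delta$ for all $k$. Its probability $\pi_\delta$ tends to $1$ as $\delta\to0$. A transmission that meets an unusable channel is discarded and repeated, which delayed CSIT permits.

By (\ref{eq:layer2}), every transmitted symbol is a linear combination of the transmitter's source samples. Its coefficients depend only on past channels, and their moduli add up to at most $A=(1+\delta^{-2})^{K-1}$. If the samples have second moment at most $1$, scaling all symbols by $\sqrt P/A$ meets the power constraint. Unrolling (\ref{eq:step}) writes each sum in terms of $K$ distinct channel outputs. Given the channel, its estimation error is therefore zero-mean Gaussian with variance at most $C/P$, where $C=KA^2/\delta^2$.

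Run $b$ blocks within $T=\lceil bK!L_K/(\pi_\delta-\delta)\rceil$ channel uses. By Hoeffding's inequality, there are too few usable channels with probability at most $e^{-2\delta^2T}$. In that event the receiver outputs zero. For large $b$ the mean squared error is at most $(C+1)/P$, while $n/T\to(\pi_\delta-\delta)/L_K$. Letting $\delta\to0$ slowly with $P$ proves the analog claim.

\subsubsection*{Digital Sums}
Fix $\epsilon>0$ and a prime $p\in[P^{1/2-\epsilon},2P^{1/2-\epsilon}]$. Map two symbols $x,y\in\{0,\dots,p-1\}$ to the sample $(x+\mathrm{i}y)/(2p)$. After multiplication by $2p$, the estimate of a sum has error variance $O(P^{-2\epsilon})$. Rounding therefore gives all integer sums of a block, and hence the sums modulo $p$, except with probability at most $\eta=O(P^{-2\epsilon})$.

Given the channel, errors in different blocks are independent. So, with probability tending to $1$ as $b\to\infty$, at most a fraction $2\eta$ of the blocks are wrong. As in \cite{KM}, let all transmitters use the same linear outer code over $\mathbb{F}_p$, so that the sum of the codewords encodes the sum of the sources. By the Gilbert--Varshamov bound, such codes exist with relative distance $5\eta$ and asymptotic rate at least $1-5\eta-1/\log_2p$. They correct the errors, and their rate tends to $1$ with $P$. We obtain $(1-2\epsilon)(\pi_\delta-\delta)/L_K$ DoF. Now let $\epsilon,\delta\to0$.
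\end{proof}

{\it Remark:} The scheme can be scheduled in $K$ phases, with $a=K,K-1,\dots,1$ transmitters active at a time. The phase with $a$ active transmitters costs $1/a$ channel uses per sum. Layer-2 variables are needed only at the end of each phase.

\section{Outer Bound with Delayed Shannon Feedback}\label{sec:conv}
\begin{theorem}\label{thm:conv}
Even with delayed Shannon feedback, no code achieves more than $1/L_K$ DoF, for either analog or digital sums.
\end{theorem}

The proof needs two lemmas. The first says that when a random projection of $X$ has small entropy, the projection locates \emph{every coordinate} of $X$ accurately. Its collision estimate is the one in Kaufman's proof of the projection theorem \cite{Kaufman}, and is related to the aligned image sets argument \cite{DJ}. We write $\Ent$ for entropy and $\ent$ for differential entropy.

\begin{lemma}\label{lem:spread}
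Let $X,H\in\mathbb{C}^K$ and $Z\sim\mathcal{CN}(0,1)$ be independent, with $\E\|X\|^2<\infty$. Suppose the entries of $H$ are independent with densities at most $f$. Let $Y=H\cdot X+Z$ have conditional density $p(y|H)$, and put $\hat X=\E[X|Y,H]$. Then
\[
\E\Big[p(Y|H)\big(1+2\|X-\hat X\|^2\big)\Big]\le c_0,\qquad c_0=\frac1{2\pi}+Kf .
\]
\end{lemma}
\begin{proof}
Let $\tilde X$ be a conditionally independent copy of $X$ given $(Y,H)$. The left side equals $\E[p(Y|H)(1+\|X-\tilde X\|^2)]$. Let $\mu$ be the law of $X$ and $\phi$ the density of $Z$. Given $H$, the law of $(X,\tilde X,Y)$ is
\[
\mu(dx)\,\mu(d\tilde x)\,\frac{\phi(y-H\cdot x)\,\phi(y-H\cdot\tilde x)}{p(y|H)}\,dy .
\]
The factor $p(y|H)$ cancels. Integrating over $y$ leaves
\[
\iint\big(1+\|v\|^2\big)\,\E\big[g(H\cdot v)\big]\,\mu(dx)\,\mu(d\tilde x),\qquad v=x-\tilde x,
\]
where $g\le\frac1{2\pi}$ is the $\mathcal{CN}(0,2)$ density. If $v\neq0$, choose $k$ with $|v_k|^2\ge\|v\|^2/K$. Integrating over $H_k$ alone gives $\E[g(H\cdot v)]\le f/|v_k|^2\le Kf/\|v\|^2$. So the integrand is at most $c_0$.
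\end{proof}

Fix a code. Write $S=(S_1,\dots,S_K)$ and $\bY=Y^T$, and let $\bH$ denote all channel variables. Let $U$ be any random variable such that $(S,U)$ is independent of the channel and noise. We will take $U$ to be the desired sum. Put $c_1=\ln(2+\E\|H(t)\|^2)$ and
\begin{equation}\label{eq:Delta}
\Delta=\ln(2\pi c_0)+c_1+2\ln\big(1+c_1+\ln(1+4KP)\big)=O(\ln\ln P).
\end{equation}
The second lemma says that information about $U$ must be paid for with information about individual sources. It uses conditionally independent copies, a device familiar from \cite{ZY}.

\begin{lemma}\label{lem:indiv}
For every $\cB\subseteq\{1,\dots,K\}$, with $W=(S_k)_{k\notin\cB}$,
\[
I(U;\bY|W,\bH)\le\sum_{k\in\cB}I(S_k;\bY,U|W,\bH)+T\Delta .
\]
\end{lemma}
\begin{proof}
Assume the right side is finite. Let $V=(\bY,U,W,\bH)$. Given $V$, draw $S_1',\dots,S_K'$ independently of each other and of everything else, with $S_k'$ following the conditional law of $S_k$. Thus $(S_k',V)$ has the same law as $(S_k,V)$, and $S_k'=S_k$ for $k\notin\cB$. By conditional independence,
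\begin{equation}\label{eq:copies}
I(S';\bY|W,\bH)\le I(S';\bY,U|W,\bH)\le\sum_{k\in\cB}I(S_k;\bY,U|W,\bH).
\end{equation}
It therefore suffices to show that
\begin{equation}\label{eq:goal}
\ent(\bY|S',W,\bH)\le\ent(\bY|U,W,\bH)+T\Delta .
\end{equation}

Let $\cP_t=(U,W,Y^{t-1},H^{t-1})$. Let $p_t$ be the conditional density of $Y(t)$ given $(\cP_t,H(t))$, evaluated at $Y(t)$. Later channel variables are independent of $(\cP_t,H(t),Y(t))$, so
\begin{equation}\label{eq:pt}
\ent(\bY|U,W,\bH)=\sum_t\E\ln(1/p_t).
\end{equation}
Given $\cP_t$, the variables $X(t)$, $H(t)$ and $Z(t)$ are independent. This is where the feedback delay is used. With $\hat X(t)=\E[X(t)|\cP_t,H(t),Y(t)]$, Lemma \ref{lem:spread} gives
\[
\E\big[p_t(1+2\|X(t)-\hat X(t)\|^2)\big]\le c_0 .
\]

Let $X_k'(t)$ be the output of encoder $k$ when it is given $S_k'$ in place of $S_k$, together with the actual feedback. Then $(X_k'(t),V)$ has the same law as $(X_k(t),V)$. Both $p_t$ and $\hat X(t)$ are functions of $V$. Put $D_t=X(t)-X'(t)$. From $\|D_t\|^2\le2\|X(t)-\hat X(t)\|^2+2\|X'(t)-\hat X(t)\|^2$ we get $\E[p_t(1+\|D_t\|^2)]\le2c_0$. By Jensen's inequality,
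\begin{equation}\label{eq:jensen}
\E\ln(1+\|D_t\|^2)\le\ln(2c_0)+\E\ln(1/p_t).
\end{equation}

Now $H(t)\cdot X'(t)$ is a function of $(Y^{t-1},S',\bH)$. Subtracting it from $Y(t)$ leaves $N_t=H(t)\cdot D_t+Z(t)$. The function
\[
q(z)=\frac{1}{\pi(1+|z|^2)\big(1+\ln(1+|z|^2)\big)^2}
\]
is a probability density on $\mathbb{C}$. Hence, with $\ell_t=\E\ln(1+|N_t|^2)$,
\begin{equation}\label{eq:cross}
\ent(Y(t)|Y^{t-1},S',W,\bH)\le\E\ln\frac1{q(N_t)}\le\ln\pi+\ell_t+2\ln(1+\ell_t).
\end{equation}
By the Cauchy--Schwarz inequality, $1+|N_t|^2\le(1+\|D_t\|^2)(1+\|H(t)\|^2+|Z(t)|^2)$. Therefore
\[
\ell_t\le c_1+\E\ln(1+\|D_t\|^2).
\]
We bound the term $\ell_t$ in (\ref{eq:cross}) using this and (\ref{eq:jensen}). For the last term, $\E\|D_t\|^2\le4\E\|X(t)\|^2$ and concavity give
\[
\frac1T\sum_t\ln(1+\ell_t)\le\ln\big(1+c_1+\ln(1+4KP)\big).
\]
Summing (\ref{eq:cross}) over $t$ and using (\ref{eq:pt}) proves (\ref{eq:goal}).
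\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Write $S_\cB=(S_k)_{k\in\cB}$ and define
\[
G(\cB)=I(S_\cB;\bY,U|S_{\cB^c},\bH),\qquad J(\cB)=I(U;\bY|S_{\cB^c},\bH).
\]
Let $G_m$ and $J_m$ be their averages over sets of size $m$, with $G_0=0$. For $k\in\cB$, the chain rule gives
\[
I(S_k;\bY,U|S_{\cB^c},\bH)=G(\cB)-G(\cB\setminus\{k\}).
\]
Averaging Lemma \ref{lem:indiv} over sets of size $m$ therefore yields
\[
m(G_m-G_{m-1})\ge J_m-T\Delta .
\]
For $m=1$ we have $G_1\ge J_1$ with no loss, because $U$ and $\bY$ are independent given $(S,\bH)$. Dividing by $m$ and summing gives $\sum_mJ_m/m\le G_K+(L_K-1)T\Delta$.

Next, $G_K=I(S;\bY|\bH)+I(S;U|\bY,\bH)$. Given the channel, the second moment of $Y(t)$ is at most $(1+\|H(t)\|^2)(1+\E[\|X(t)\|^2|\bH])$. So $I(S;\bY|\bH)\le T(c_1+\ln(1+KP))$, and we arrive at
\begin{equation}\label{eq:master}
\sum_{m=1}^K\frac{J_m}{m}\le T\Big(c_1+\ln(1+KP)+(L_K-1)\Delta\Big)+I(S;U|\bY,\bH).
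\end{equation}

\subsubsection*{Digital Sums}
Take $U=\sum_kS_k$. If the error probability is $P_e$, Fano's inequality gives $\Ent(U|\bY,\bH)\le\xi$, where $\xi=\ln2+P_e\,n\ln p$. For nonempty $\cB$, the sum is uniform given $S_{\cB^c}$, so $J(\cB)\ge n\ln p-\xi$. The last term of (\ref{eq:master}) is at most $\xi$. Dividing by $T$ and letting $T\to\infty$ and $P_e\to0$,
\begin{equation}\label{eq:cap}
L_K\,C(P)\le c_1+\ln(1+KP)+(L_K-1)\Delta .
\end{equation}
By (\ref{eq:Delta}), the right side is $\ln P+O(\ln\ln P)$.

\subsubsection*{Analog Sums}
Suppose the mean squared error is at most $D$ per sample. Take $U=\sum_kS_k+N$, where $N$ is independent of everything else and has i.i.d.\ $\mathcal{CN}(0,D)$ entries. The receiver can estimate $U$ with error at most $2D$, so $\ent(U|\bY,\bH)\le n\ln(2\pi eD)$. It follows that $I(S;U|\bY,\bH)\le n\ln2$. Also $J(\cB)\ge n\ln\frac1{2D}$ for nonempty $\cB$, since $\ent(U|S_{\cB^c},\bH)\ge n\ln(\pi e)$. Thus
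\[
\frac nT\Big(L_K\ln\frac1{2D}-\ln2\Big)\le\ln P+O(\ln\ln P).
\]
Setting $D=P^{-1+o(1)}$ completes the proof.
\end{proof}

Inequality (\ref{eq:master}) applies to any desired function. For example, it gives the entire DoF region when the receiver wants several sums. Singleton sets below correspond to ordinary messages.

\begin{corollary}
Suppose that for each nonempty set $\cA$ the receiver wants a digital $\cA$-sum with $d_\cA$ DoF, and all terms are independent. With delayed CSIT or delayed Shannon feedback, the DoF region consists of the nonnegative tuples with $\sum_\cA L_{|\cA|}\,d_\cA\le1$.
\end{corollary}
\begin{proof}
Achievability follows from Theorem \ref{thm:ach} by time sharing. For the converse, let $U$ be the collection of all sums. The $\cA$-sum contributes its full entropy to $\Ent(U|S_{\cB^c})$ exactly when $\cB$ meets $\cA$. Since $\int_0^1x^{m-1}(1-x)^{K-m}dx=1/\big(m\binom Km\big)$, its weight on the left of (\ref{eq:master}) is
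\[
\sum_{\cB:\,\cB\cap\cA\neq\emptyset}\frac1{|\cB|\binom K{|\cB|}}=\int_0^1\frac{1-(1-x)^{|\cA|}}{x}\,dx=L_{|\cA|}.
\]
Fano's inequality finishes the argument as before.
\end{proof}

\section{Mixed CSIT}\label{sec:mixed}
A channel that is correlated in time can be partly predicted. Following \cite{YKGY,GJ}, we model this by
\[
H_k(t)=\hat H_k(t)+P^{-\alpha/2}E_k(t),\qquad0<\alpha<1 .
\]
The $\hat H_k(t)$ and the $E_k(t)$ are two independent i.i.d.\ families, each with a bounded density and finite variance that do not depend on $P$. At time $t$ the transmitters know $\hat H^t$ and $H^{t-1}$. The receiver knows all channel variables. Simply inverting the estimate gives $\alpha$ DoF.

\begin{theorem}\label{thm:mixed}
With mixed CSIT, digital sums have exactly $\alpha+(1-\alpha)/L_K$ DoF, with or without delayed output feedback.
\end{theorem}
\begin{proof}
For the outer bound, let $f$ bound the density of $E_k(t)$. Repeat Section \ref{sec:conv} with $\hat H^t$ added to $\cP_t$. Given $\cP_t$, the entries of $H(t)$ are independent of each other and of $X(t)$, with densities at most $fP^\alpha$. The constant $c_1$ stays bounded, and now $\Delta=\alpha\ln P+O(\ln\ln P)$. By (\ref{eq:cap}), the DoF are at most
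\[
\frac{1+(L_K-1)\alpha}{L_K}=\alpha+\frac{1-\alpha}{L_K}.
\]

For achievability we run the recursion of Theorem \ref{thm:ach} on sums worth $1-\alpha$ DoF, while every channel use also delivers a new $K$-term sum worth $\alpha$ DoF. The two parts interfere, and the layer-2 variables must absorb this interference.

Let $Q=\sqrt P$ and $M=Q^\alpha$. Fix $\delta>0$ and a sufficiently small $\epsilon>0$. Asymptotic notation refers to $P\to\infty$. A channel use is now usable if $|\hat H_k|\ge\delta$ and $|E_k|\le1/\delta$ for all $k$. The transmitters stay silent if the first condition fails, and repeat if the second fails. The time lost vanishes with $\delta$, as before. In a usable channel use, the gains $\gamma_k=H_k/\hat H_k$ satisfy $\gamma_k=1+O(1/M)$.

When $|\cA|=a$, the terms of an $\cA$-sum will be Gaussian integers of modulus $O(B_a)$, where
\[
B_a=Q^{1-\alpha-(a+1)\epsilon}.
\]

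\subsubsection*{One Channel Use}
Take $\cA=\{1,\dots,a\}$ and $a$ sums $\sigma^{[i]}=\sum_{k\in\cA}u_k^{[i]}$. Take also a new sum $v=\sum_{k=1}^Kv_k$ of Gaussian integers of modulus $O(Q^{\alpha-2\epsilon})$. For $i,k\in\cA$ define
\[
w_k^{[1]}=Mu_k^{[1]},\qquad w_k^{[i]}=Mu_k^{[1]}+u_k^{[i]}\quad(i\ge2).
\]
Transmitter $k$ sends
\[
X_k=\frac{Q^\epsilon}{\hat H_k}\big(w_k^{[k]}+v_k\big)\ \text{ if }k\in\cA,\qquad
X_k=\frac{Q^\epsilon}{\hat H_k}\,v_k\ \text{ otherwise}.
\]
Since $|X_k|=O(Q^{1-\epsilon})$, the power constraint holds for large $P$. Assume that every noise sample in the usable channel uses of the block has modulus at most $Q^{\epsilon/2}$. The probability of this event tends to $1$. Then
\begin{equation}\label{eq:mixedY}
Q^{-\epsilon}Y=\sum_{k\in\cA}\gamma_kw_k^{[k]}+v+o(1).
\end{equation}

\subsubsection*{Retrospective Alignment}
Once the gains are known, Transmitter $k\in\cA$ forms
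\[
s_k^{[i]}=\gamma_iw_k^{[i]}-\gamma_kw_k^{[k]},\qquad i\in\cA .
\]
Again $s_i^{[i]}=0$. The large parts combine to $(\gamma_i-\gamma_k)Mu_k^{[1]}=O(B_a)$, so $s_k^{[i]}=O(B_a)$. Rounding $Q^\epsilon s_k^{[i]}$ to the nearest Gaussian integer gives a number of modulus $O(B_{a-1})$. For each $i$, these numbers form an $(\cA\setminus\{i\})$-sum, which the recursion delivers exactly. The receiver thus knows $\sum_ks_k^{[i]}$ to within $o(1)$. Adding it to (\ref{eq:mixedY}), the receiver obtains
\begin{align}
&\gamma_1M\sigma^{[1]}+v+o(1),\label{eq:dec1}\\
&\gamma_i\big(M\sigma^{[1]}+\sigma^{[i]}\big)+v+o(1),\qquad i\ge2 .\label{eq:dec2}
\end{align}
Because $v=o(M)$, dividing (\ref{eq:dec1}) by $\gamma_1M$ and rounding yields $\sigma^{[1]}$. Subtracting its contribution from (\ref{eq:dec1}) and rounding yields $v$. Each $\sigma^{[i]}$ then follows from (\ref{eq:dec2}) in the same way.

\subsubsection*{Counting the DoF}
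As in Theorem \ref{thm:ach}, a block takes $K!\,L_K$ usable channel uses. It delivers $K!$ sums with terms of size $B_K$, and $K!\,L_K$ sums with terms of size $Q^{\alpha-2\epsilon}$.

Choose a prime $p\in[Q^\epsilon,2Q^\epsilon]$. Write symbols from $\{0,\dots,p-1\}$ as the base-$Kp$ digits of the real and imaginary parts of each term. Adding $K$ terms produces no carries. A sum with terms of size $Q^\beta$ therefore conveys $2\lfloor\beta\ln Q/\ln(Kp)\rfloor$ sums over $\mathbb{F}_p$, which is at least $(\beta-\epsilon-o(1))\ln P$ nats. The outer code of Theorem \ref{thm:ach} corrects the blocks with large noise at vanishing cost. Letting $\epsilon,\delta\to0$ gives $\alpha+(1-\alpha)/L_K$ DoF.
\end{proof}

\section{Conclusion}
We determined the DoF for computing a sum over a fading multiple access channel with outdated channel knowledge. They are $1/L_K$ with delayed CSIT, and $\alpha+(1-\alpha)/L_K$ for digital sums when a current estimate of quality $\alpha$ is also available. Output feedback does not improve either value. The gain over separate decoding, a factor of about $K/\ln K$ with delayed CSIT, comes from the locally computable layer-2 variables of retrospective alignment. The matching bound comes from Lemma \ref{lem:indiv}: without current CSIT, a receiver cannot learn a function of the sources without also learning about each source individually.

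These are high-SNR results. The block length and the noise amplification of our scheme grow rapidly with $K$, and we have not tried to optimize them. The exact DoF with several receive antennas or several receivers remain open, as does the question of which other functions attain the bound (\ref{eq:master}).

\begin{thebibliography}{99}
\bibitem{NG07} B. Nazer and M. Gastpar, ``Computation over multiple-access channels,'' \emph{IEEE Trans. Inf. Theory}, 2007.
\bibitem{NG11} B. Nazer and M. Gastpar, ``Compute-and-forward: Harnessing interference through structured codes,'' \emph{IEEE Trans. Inf. Theory}, 2011.
\bibitem{Survey} A. \c{S}ahin and R. Yang, ``A survey on over-the-air computation,'' \emph{IEEE Commun. Surveys Tuts.}, 2023.
\bibitem{DSJ} Y. Dong, H. Sun and S. A. Jafar, ``Degrees of freedom of over-the-air computation over a MIMO Gaussian network with two transmitters and two receivers,'' arXiv:2606.06770, 2026.
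\bibitem{GS} M. Goldenbaum and S. Sta\'nczak, ``On the channel estimation effort for analog computation over wireless multiple-access channels,'' \emph{IEEE Wireless Commun. Lett.}, 2014.
\bibitem{Amiri} M. M. Amiri, T. M. Duman, D. G\"und\"uz, S. R. Kulkarni and H. V. Poor, ``Blind federated edge learning,'' \emph{IEEE Trans. Wireless Commun.}, 2021.
\bibitem{MAT} M. A. Maddah-Ali and D. Tse, ``Completely stale transmitter channel state information is still very useful,'' \emph{IEEE Trans. Inf. Theory}, 2012; arXiv:1010.1499.
\bibitem{MJS} H. Maleki, S. A. Jafar and S. Shamai, ``Retrospective interference alignment,'' arXiv:1009.3593, 2010.
\bibitem{GMK} A. Ghasemi, A. S. Motahari and A. K. Khandani, ``On the degrees of freedom of X channel with delayed CSIT,'' \emph{Proc. IEEE ISIT}, 2011.
\bibitem{AGK} M. J. Abdoli, A. Ghasemi and A. K. Khandani, ``On the degrees of freedom of $K$-user SISO interference and X channels with delayed CSIT,'' \emph{IEEE Trans. Inf. Theory}, 2013; arXiv:1109.4314.
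\bibitem{KC} M. G. Kang and W. Choi, ``Ergodic interference alignment with delayed feedback,'' arXiv:1303.3100, 2013.
\bibitem{CSG} D. Castanheira, A. Silva and A. Gameiro, ``Retrospective interference alignment: Degrees of freedom scaling with distributed transmitters,'' \emph{IEEE Trans. Inf. Theory}, 2017.
\bibitem{LAS} S. Lashgari, A. S. Avestimehr and C. Suh, ``Linear degrees of freedom of the X-channel with delayed CSIT,'' \emph{IEEE Trans. Inf. Theory}, 2014.
\bibitem{YKGY} S. Yang, M. Kobayashi, D. Gesbert and X. Yi, ``Degrees of freedom of time correlated MISO broadcast channel with delayed CSIT,'' \emph{IEEE Trans. Inf. Theory}, 2013.
\bibitem{GJ} T. Gou and S. A. Jafar, ``Optimal use of current and outdated channel state information: Degrees of freedom of the MISO BC with mixed CSIT,'' \emph{IEEE Commun. Lett.}, 2012.
\bibitem{KGZE} P. de Kerret, D. Gesbert, J. Zhang and P. Elia, ``Optimal DoF of the $K$-user broadcast channel with delayed and imperfect current CSIT,'' \emph{IEEE Trans. Inf. Theory}, 2020.
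\bibitem{KM} J. K\"orner and K. Marton, ``How to encode the modulo-two sum of binary sources,'' \emph{IEEE Trans. Inf. Theory}, 1979.
\bibitem{Kaufman} R. Kaufman, ``On Hausdorff dimension of projections,'' \emph{Mathematika}, 1968.
\bibitem{DJ} A. Gholami Davoodi and S. A. Jafar, ``Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT,'' \emph{IEEE Trans. Inf. Theory}, 2016.
\bibitem{ZY} Z. Zhang and R. W. Yeung, ``On characterization of entropy function via information inequalities,'' \emph{IEEE Trans. Inf. Theory}, 1998.
\end{thebibliography}
\end{document}
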